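\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newcommand{\dend}{\operatorname{Dend}}
\newcommand{\bt}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tm}{\mathbb{M}}
\newcommand{\ps}{\mathscr{P}}
\newcommand{\is}{\mathscr{I}}
\newcommand{\proj}{\mathsf{P}}
\newcommand{\inj}{\mathsf{I}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\lft}{\mathsf{L}}
\newcommand{\rgt}{\mathsf{R}}
\newcommand{\under}{\backslash}
\newcommand{\sh}{\mathbin{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

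\title{Dendriform functors by deletion of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton has lifted three dendriform operations to functors between
  categories of modules over the Tamari lattices. We show that these
  functors are pullbacks along maps that delete leaves of trees. This
  gives a short proof of his result, which also applies to all the
  other compositions of the dendriform operad.
\end{abstract}

\section{Introduction}

The dendriform operad $\dend$ of Loday \cite{loday} has a basis indexed
by planar binary trees. The trees with $n$ vertices also form a poset
$\bt_n$, the Tamari lattice, so that $\dend(n)$ is the Grothendieck
group of the category of $\bt_n$-modules. One can then ask which
operations on $\dend$ come from functors.

The main result of Chapoton's article \cite{functors} is that this is
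the case for
\begin{itemize}
\item the composition $\circ_1$,
\item the associative product $*$,
\item the product $\#$ of Aval and Viennot \cite{av}.
\end{itemize}
His functors are tensor products with explicit tri-modules. They
preserve projective modules, and the three operations are compatible
with the Euler form. The proof identifies the projective modules with
certain noncrossing trees and their irreducible morphisms with pivots,
then follows the pivots through each operation. For $\circ_i$ with
$i>1$, projective modules are not preserved. In that case
\cite{functors} only proposes functors between derived categories, and
asks for functors between categories of modules.

Our proof rests on one observation. View an element of $\dend(n)$ as a
function on trees. Then each of these operations has the form
\begin{equation}
  \label{key}
  (u\diamond v)(z)=u(z|_A)\,v(z|_B),
\end{equation}
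where $z|_A$ and $z|_B$ are the trees spanned by two fixed sets of
leaves of $z$. Deleting leaves preserves the Tamari order, so one can
replace functions by modules in \eqref{key}, and this is the functor.
It is visibly exact, and there are no relations to check.

We recover in this way the three functors of \cite{functors}, with
their tri-modules and their action on projective modules. We also obtain
exact functors for all the $\circ_i$, satisfying the operad axioms
(Theorem \ref{main}). All these functors preserve Ext groups, hence the
Euler form (Theorem \ref{euler}). Neither noncrossing trees nor the
anticyclic structure are needed. The theorem of \cite{functors} that
describes projective elements as noncrossing trees becomes a
consequence, given in the last section. The proofs of Theorems
\ref{main} and \ref{euler} use two classical results: Loday's recursion
for the dendriform products, and the encoding of the Tamari order by
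Huang and Tamari.

Several ingredients have appeared before. Majumdar and Mukherjee
\cite{mm} used the same deletions of leaves to define an operad on the
cochains of a dialgebra; see also Yau \cite{yau}. Aguiar and Livernet
\cite{al} described other operads by the fibres of maps between posets.
The formula for the $*$ product of projective elements is in \cite{hnt}
and \cite{ternaire}. Aval, Novelli and Thibon \cite{ant} described $\#$
on permutations by two overlapping restrictions, and deduced a short
proof that it preserves projective elements. What we add is the use of
\eqref{key} on modules. All our comparisons are with the 2009 preprint
\cite{functors}; we have not consulted its later published version.

\section{General setup}

\subsection{Planar binary trees}

A \textbf{tree} is either the trivial tree $|$ or a pair $(x\,y)$ of
trees, drawn with the root at the bottom. Let $\bt_n$ be the set of
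trees of degree $n$, that is, with $n$ vertices. The leaves are numbered
$0,\dots,n$ from left to right, and \textbf{vertex $a$} is the vertex
where the leaves $a-1$ and $a$ meet. We write $[p,q]$ for intervals of
integers, and set
\[
  \Y=(|\;|),\qquad \lft=(\Y\;|),\qquad \rgt=(|\;\Y).
\]

The mirror image of $x$ is denoted by $\overline{x}$. The tree
$x\under y$ is obtained by grafting $y$ on the last leaf of $x$. The
tree $x\bullet_i y$ is obtained by replacing vertex $i$ of $x$ by the
tree $y$, the left and right subtrees of this vertex being grafted on
the first and last leaves of $y$. This is the composition of the
duplicial operad \cite{triples}, but we only use its definition.

\subsection{Tamari poset}

The Tamari order on $\bt_N$ is generated by the elementary moves
$((t_1\,t_2)\,t_3)<(t_1\,(t_2\,t_3))$, applied to any subtree. It is
reversed by $z\mapsto\overline{z}$.

For $z\in\bt_N$, let $r_z(a)$ be the last leaf above vertex $a$. Huang
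and Tamari \cite{ht} have shown that $z\mapsto r_z$ is a bijection onto
the set of maps $r:[1,N]\to[1,N]$ such that
\begin{equation}
  \label{bracket}
  a\leq r(a)\qquad\text{and}\qquad
  a\leq b\leq r(a)\ \Longrightarrow\ r(b)\leq r(a),
\end{equation}
and that $z\leq z'$ if and only if $r_z(a)\leq r_{z'}(a)$ for all $a$.

\subsection{Modules over a poset}

Let $X$ be a finite poset. An $X$-module $M$ is a family of
finite-dimensional $\QQ$-vector spaces $M(p)$ with compatible maps
$M(p)\to M(q)$ for $q\leq p$. These modules form an Abelian category
$\md X$ of finite global dimension. The class $[M]$ in the Grothendieck
group $\ZZ X$ is the function $p\mapsto\dim M(p)$. Here $p\in X$ is
identified with the indicator function of $\{p\}$.

The indecomposable projective module $\proj(p)$ is $\QQ$ on
$\{q\mid q\leq p\}$ and zero elsewhere, with identity maps on its
support. The injective module $\inj(p)$ is defined likewise on
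$\{q\mid q\geq p\}$. One has $\Hom(\proj(p),M)=M(p)$. The classes
$\ps(p)=[\proj(p)]$, called \textbf{projective elements}, form a basis
of $\ZZ X$, and so do the classes $\is(p)=[\inj(p)]$.

An order-preserving map $g:X\to Z$ defines a \textbf{pullback} functor
\[
  g^*:\md Z\to\md X,\qquad (g^*M)(p)=M(g(p)).
\]
This functor is exact, and induces $u\mapsto u\circ g$ on Grothendieck
groups.

\subsection{Dendriform operations}

The groups $\dend(n)=\ZZ\bt_n$, for $n\geq1$, form a non-symmetric
operad with unit $\Y$ and compositions $\circ_i$. One sets
\begin{equation}
  \label{halves}
  u\prec v=(\rgt\circ_2 v)\circ_1 u,\qquad
  u\succ v=(\lft\circ_2 v)\circ_1 u,\qquad
  u*v=u\prec v+u\succ v.
\end{equation}
By \cite[\S 5]{loday}, these products are computed on trees by the
recursion
\begin{equation}
  \label{recursion}
  (x_1\,x_2)\prec y=(x_1\;\;x_2*y),\qquad
  x\succ(y_1\,y_2)=(x*y_1\;\;y_2),
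\end{equation}
where $|$ is taken to be a unit for $*$.

Let $\theta$ be the Coxeter transformation of $\bt_n$, with the
convention of \cite{coxeter}. Its matrix is $-C(C^t)^{-1}$, where $C$ is
the incidence matrix of $\leq$. In other words,
$\theta(\is(x))=-\ps(x)$ for every tree $x$. The product $\#$ is defined
in \cite{functors} by
\begin{equation}
  \label{def_diese}
  u\sh v=-\theta^{-1}(\theta(v)\circ_1\theta(u)).
\end{equation}

\section{Restriction of trees}

Let $z\in\bt_N$ and let $A$ be a nonempty subset of $[0,N]$. The
\textbf{restriction} $z|_A$ is the tree obtained by deleting the leaves
outside $A$ and smoothing the vertices left with a single child. If
$A'\subset A$, then $(z|_A)|_{A'}=z|_{A'}$.

\begin{lemma}
  \label{monotone}
  The map $z\mapsto z|_A$ is order-preserving.
\end{lemma}
\begin{proof}
  Consider an elementary move $((t_1\,t_2)\,t_3)<(t_1\,(t_2\,t_3))$. If
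  each of $t_1,t_2,t_3$ has a leaf in $A$, it restricts to an elementary
  move. Otherwise, the two restrictions are equal.
\end{proof}

Let $m,n\geq1$ and $1\leq i\leq m$, and put $j=i+n-1$. To each operation
$\diamond$ we attach an integer $N$ and two sets $A$ and $B$, of
cardinalities $m+1$ and $n+1$:
\[
  \begin{array}{c|c|c|c}
    \diamond & N & A & B\\ \hline
    \circ_i & m+n-1 & [0,i-1]\cup[j,N] & [i-1,j]\\
    {*} & m+n & [0,m] & [m,N]\\
    \# & m+n-1 & [0,m] & [m-1,N]
  \end{array}
\]
By Lemma \ref{monotone}, one gets an order-preserving map
\[
  g_\diamond:\bt_N\to\bt_m\times\bt_n,\qquad z\mapsto(z|_A,z|_B).
\]
Let us write $u\diamond' v$ for the function
$z\mapsto u(z|_A)\,v(z|_B)$. For two trees, $x\diamond' y$ is the sum of
the trees in the fibre $g_\diamond^{-1}(x,y)$. Formula \eqref{key} says
that $\diamond'=\diamond$.

\begin{proposition}
  \label{formula}
  Formula \eqref{key} holds for all the $\circ_i$ and for $*$.
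\end{proposition}
\begin{proof}
  First, the $\circ'_i$ define an operad with unit $\Y$. To see this,
  place $0,\dots,N$ at the corners of a convex polygon with base
  $\{0,N\}$ and $a$-th side $\{a-1,a\}$. This polygon is obtained by
  gluing the base of the polygon $B$ on side $i$ of the polygon $A$.
  Restriction is transitive, so a composite of three functions,
  evaluated at $z$, is the product of their values on the restrictions
  of $z$ to three glued polygons. The two sides of each associativity
  axiom describe the same gluing. The unit axioms hold because $\bt_1$
  is a point.

  Next, define $\prec'$ and $\succ'$ from the $\circ'_i$ as in
  \eqref{halves}, and let $x=(x_1\,x_2)\in\bt_m$, $y\in\bt_n$ and
  $N=m+n$. Then $x\prec' y$ is the sum of the trees $z=(z_1\,z_2)$ such
  that
  \[
    z|_{[0,m]}=x,\qquad z|_{[m,N]}=y,\qquad z|_{\{0,m,N\}}=\rgt.
  \]
  The third condition says that leaf $m$ belongs to $z_2$. The first two
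  then say that $z_1=x_1$, that the leaves of $z_2$ up to $m$ span
  $x_2$, and that those from $m$ on span $y$. Hence
  $x\prec' y=(x_1\;\;x_2*'y)$, where $|*'y=y$. The case of $\succ'$ is
  symmetric. Moreover $*'$ is the sum of $\prec'$ and $\succ'$, since
  $z|_{\{0,m,N\}}$ is either $\rgt$ or $\lft$. The primed products thus
  satisfy \eqref{recursion}, and coincide with $\prec$, $\succ$ and $*$.

  Finally, one has $x\circ'_i w=x\circ_i w$ by induction on the degree
  of the tree $x$. This is clear for $x=\Y$. By \eqref{recursion}, any
  larger tree is $u\prec v$ or $u\succ v$ for two smaller nontrivial
  trees. In both operads, the axioms give
  \[
    (u\prec v)\circ_i w=
    \begin{cases}
      (u\circ_i w)\prec v&\text{if } i\leq\deg u,\\
      u\prec(v\circ_{i-\deg u}w)&\text{otherwise,}
    \end{cases}
  \]
  and the same formula for $\succ$. This completes the induction.
\end{proof}

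Lemma \ref{monotone} and Proposition \ref{formula} already show that the
pullbacks $g_\diamond^*$ categorify the $\circ_i$ and $*$. The next two
sections deal with projective elements and with $\#$.

\section{Projective elements}

Let us define maps $s_\diamond:\bt_m\times\bt_n\to\bt_N$ by
\[
  s_{\circ_i}(x,y)=x\bullet_i y,\qquad
  s_*(x,y)=x\under y,\qquad
  s_\#(x,y)=x\bullet_m y.
\]
We drop the index $\diamond$ when it is fixed. To avoid shifts, we label
the leaves of $x$ by $A$ and those of $y$ by $B$. A vertex is still
named after the second of the two consecutive leaves that meet there.

Let $a'<a$ be consecutive leaves of a restriction of $z$. They meet at
the lowest of the vertices $a'+1,\dots,a$ of $z$, and $r_z$ is maximal
among these vertices at the lowest one. For an interval of leaves, this
gives
\begin{equation}
  \label{res1}
  r_{z|_{[p,q]}}(a)=\min(r_z(a),q)\qquad(p<a\leq q).
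\end{equation}
For the set $A$ attached to $\circ_i$, it gives
\begin{equation}
  \label{res2}
  r_{z|_A}(a)=
  \begin{cases}
    i-1&\text{if } a<i\leq r_z(a)<j,\\
    \max_{i\leq b\leq j}r_z(b)&\text{if } a=j,\\
    r_z(a)&\text{otherwise.}
  \end{cases}
\end{equation}
Let $X_i\subset\bt_N$ be the set of trees for which the first case of
\eqref{res2} never occurs. Note that $X_1=\bt_N$.

\begin{lemma}
  \label{section}
  The map $s$ is order-preserving and $gs=\Id$. For $*$ and $\#$, one
  has $z\leq sg(z)$ for all $z$. For $\circ_i$, the map $s$ takes its
  values in $X_i$, and $z\leq sg(z)$ for all $z\in X_i$.
\end{lemma}
\begin{proof}
  One reads $r_{s(x,y)}$ directly from the grafting. For $\circ_i$,
  \[
    r_{s(x,y)}(a)=
    \begin{cases}
      r_x(a)&\text{if } a\notin[i,j],\\
      r_y(a)&\text{if } a\in[i,j]\text{ and } r_y(a)<j,\\
      r_x(j)&\text{if } a\in[i,j]\text{ and } r_y(a)=j.
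    \end{cases}
  \]
  As $r_x$ takes its values in $A$, this tree is in $X_i$. For $*$ and
  $\#$, with $k=\min B$,
  \[
    r_{s(x,y)}(a)=
    \begin{cases}
      r_y(a)&\text{if } a>k,\\
      r_x(a)&\text{if } a\leq k\text{ and } r_x(a)<m,\\
      N&\text{if } a\leq k\text{ and } r_x(a)=m.
    \end{cases}
  \]
  These expressions are weakly increasing in $r_x$ and $r_y$, since
  $r_x(j)\geq j$ and $N\geq m$. Substituting them in \eqref{res1} and
  \eqref{res2} gives $gs=\Id$.

  Now take $(x,y)=g(z)$, with $z\in X_i$ in the case of $\circ_i$. The
  first two lines of each formula give $r_z(a)$. The third line gives
  $\max_{i\leq b\leq j}r_z(b)$ or $N$, which is at least $r_z(a)$. Hence
  $z\leq sg(z)$.
\end{proof}

\begin{corollary}
  \label{galois}
  For $\circ_1$, $*$ and $\#$, one has $g(z)\leq(x,y)$ if and only if
  $z\leq s(x,y)$.
\end{corollary}
\begin{proof}
  If $g(z)\leq(x,y)$, then $z\leq sg(z)\leq s(x,y)$. For the converse,
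  apply $g$.
\end{proof}

By Proposition \ref{formula}, it follows that
\begin{equation}
  \label{proj_products}
  \ps(x)\circ_1\ps(y)=\ps(x\bullet_1 y),\qquad
  \ps(x)*\ps(y)=\ps(x\under y).
\end{equation}

\section{The $\#$ product}

\begin{proposition}
  \label{diese}
  Formula \eqref{key} holds for $\#$.
\end{proposition}
\begin{proof}
  Let $x\in\bt_m$ and $y\in\bt_n$. Take mirror images and apply
  Corollary \ref{galois} in degrees $(n,m)$:
  \[
    g_\#(z)\geq(x,y)
    \iff g_\#(\overline z)\leq(\overline y,\overline x)
    \iff \overline z\leq\overline y\bullet_n\overline x
    \iff z\geq y\bullet_1 x.
  \]
  This says that $\is(x)\sh'\is(y)=\is(y\bullet_1x)$. On the other hand,
  \eqref{def_diese} and \eqref{proj_products} give
  \[
    \is(x)\sh\is(y)=-\theta^{-1}(\ps(y)\circ_1\ps(x))
    =-\theta^{-1}(\ps(y\bullet_1x))=\is(y\bullet_1x).
  \]
  The two bilinear products therefore agree on a basis.
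\end{proof}

In particular, $\ps(x)\sh\ps(y)=\ps(x\bullet_m y)$ by Corollary
\ref{galois}. One also sees from \eqref{key} that the $\#$ product of two
sums of trees without multiplicity has no multiplicity.

\section{The functors}

\subsection{Construction}

\begin{theorem}
  \label{main}
  Let $\diamond$ be $*$, $\#$ or any of the $\circ_i$, and consider the
  functor
  \[
    F_\diamond=g_\diamond^*:\md(\bt_m\times\bt_n)\to\md\bt_N,\qquad
    (F_\diamond M)(z)=M(z|_A,z|_B).
  \]
  \begin{enumerate}
  \item It is exact and induces $\diamond$ on Grothendieck groups.
  \item Put $\QQ$ at each triple $(x,y,z)$ such that $z$ occurs in
    $\ps(x)\diamond\ps(y)$ and zero elsewhere, with identity maps on the
    support. This defines a module $\tm$ over
    $\bt_m^{op}\times\bt_n^{op}\times\bt_N$, and $F_\diamond$ is the
    tensor product with $\tm$.
  \item For $\circ_1$, $*$ and $\#$, one has
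    $F_\diamond\proj(x,y)=\proj(s_\diamond(x,y))$.
  \item The functors $F_{\circ_i}$ satisfy the axioms of an operad.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first statement is Propositions \ref{formula} and \ref{diese}.

  By \eqref{key}, the support of $\tm$ is
  $\{(x,y,z)\mid g(z)\leq(x,y)\}$. It is a lower ideal of
  $\bt_m^{op}\times\bt_n^{op}\times\bt_N$, so $\tm$ is a module. For
  fixed $z$, it is the projective module at $g(z)$ over
  $\bt_m^{op}\times\bt_n^{op}$. Tensoring $M$ with this projective
  module gives $M(g(z))$, naturally in $M$ and $z$. This proves the
  second statement.

  The third statement is Corollary \ref{galois}.

  For the last one, the two sides of an associativity axiom are functors
  on modules over a product of three Tamari posets. With the factors
  taken in the same order, both are the pullback along the map that
  restricts a tree to the three polygons in the proof of Proposition
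  \ref{formula}. Hence they are equal. For the unit axioms, $g$ is the
  identity map.
\end{proof}

By the second statement, $F_{\circ_1}$, $F_*$ and $F_\#$ are the functors
of \cite{functors}. The third statement does not extend to all the
$\circ_i$. For instance, $\lft\circ_2(\lft+\rgt)$ is the sum of the three
trees of degree $3$ whose leaf $1$ is to the left of the root, and this
set has two maximal elements.

\subsection{Euler form}

The Euler form of a finite poset with M\"obius function $\mu$ is
\[
  \langle u,v\rangle=\sum_{p\leq q}u(p)v(q)\mu(p,q),\qquad
  E(u)=\langle u,u\rangle.
\]
One has $\langle[M'],[M]\rangle=\sum_k(-1)^k\dim\Ext^k(M,M')$. Indeed,
both sides are additive, and both equal $\dim M'(p)$ when $M=\proj(p)$.

The following lemma is a standard fact on adjoint maps.

\begin{lemma}
  \label{ext}
  Let $g:X\to Z$ and $s:Z\to X$ be order-preserving maps of finite
  posets with $gs=\Id$. Assume that $sg\geq\Id$ or that $sg\leq\Id$.
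  Then $g^*$ induces isomorphisms on all Ext groups, including $\Hom$.
\end{lemma}
\begin{proof}
  Assume that $sg\geq\Id$. As in Corollary \ref{galois}, one has
  $g^*\proj(p)=\proj(s(p))$. The map
  $\Hom(\proj(p),M')\to\Hom(g^*\proj(p),g^*M')$ is then the identity of
  $M'(p)=M'(gs(p))$. As $g^*$ is exact, it sends a projective resolution
  of $M$ to one of $g^*M$, and the two complexes computing Ext are
  isomorphic. The other case follows by taking dual vector spaces and
  opposite posets.
\end{proof}

\begin{theorem}
  \label{euler}
  Each functor $F_\diamond$ induces isomorphisms on all Ext groups.
  Consequently,
  \[
    \langle u\diamond v,u'\diamond v'\rangle
    =\langle u,u'\rangle\langle v,v'\rangle
    \qquad\text{and}\qquad
    E(u\diamond v)=E(u)E(v).
  \]
\end{theorem}
\begin{proof}
  For $\circ_1$, $*$ and $\#$, the first claim follows from Lemmas
  \ref{section} and \ref{ext}.

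  For general $\circ_i$ and $z\in\bt_N$, define $r'$ from $r_z$ by
  replacing $r_z(a)$ by $i-1$ whenever $a<i\leq r_z(a)<j$. Let us check
  \eqref{bracket}. Clearly $a\leq r'(a)\leq r_z(a)$. Let
  $a\leq b\leq r'(a)$. If the value at $a$ is unchanged, then
  $r'(b)\leq r_z(b)\leq r_z(a)=r'(a)$. If it is changed, then $b<i$ and
  $r_z(b)\leq r_z(a)<j$, so that $r'(b)\leq i-1=r'(a)$.

  Thus $r'$ defines a tree $d(z)\in X_i$. The map $d:\bt_N\to X_i$ is
  order-preserving, because it applies a weakly increasing function to
  each coordinate. It is the identity on $X_i$ and satisfies
  $d(z)\leq z$. Moreover $gd=g$ by \eqref{res1} and \eqref{res2}, hence
  $g^*=d^*\,(g|_{X_i})^*$. Lemma \ref{ext} applies to $d$ and the
  inclusion of $X_i$. By Lemma \ref{section}, it also applies to
  $g|_{X_i}$ and $s$. This proves the first claim.

  It follows that $F_\diamond$ preserves the Euler form. The formulas
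  hold because the M\"obius function of $\bt_m\times\bt_n$ is the
  product of those of its factors.
\end{proof}

\section{Projective elements as noncrossing trees}

Let us finally recover the description of projective elements given in
\cite{functors}. Their place among noncrossing trees is also studied by
Rognerud \cite{rognerud}.

A \textbf{noncrossing tree} of degree $n$ is a spanning tree without
crossings on the corners $0,\dots,n$ of a convex polygon. These objects
are identified in \cite{moules} with elements of $\dend(n)$, in such a
way that
\[
  \Y=\{01\},\qquad \lft=\{01,02\},\qquad \lft+\rgt=\{01,12\},
\]
and that the following rule holds. If $P$ contains side $i$, then
$P\circ_iQ$ is the noncrossing tree obtained by gluing the base of $Q$
on that side, the glued edge being kept if and only if it belongs to
$Q$.

Let $\ell_x(a)$ be the first leaf above vertex $a$ in the tree $x$.

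\begin{proposition}
  For $x\in\bt_n$ with $n\geq1$, the projective element $\ps(x)$ is the
  noncrossing tree with edges $\{\ell_x(a),a\}$ for $1\leq a\leq n$. In
  particular, it contains side $1$.
\end{proposition}
\begin{proof}
  We use induction on $n$, the case $n=1$ being clear. If $n\geq2$, then
  $x$ is either $(y\;|)=\lft\bullet_1y$ or $y\under y'$, with $y$ and
  $y'$ nontrivial. Since $\ps(\lft)=\lft$, formulas
  \eqref{proj_products} give respectively
  \[
    \ps(x)=\lft\circ_1\ps(y)\qquad\text{or}\qquad
    \ps(x)=((\lft+\rgt)\circ_2\ps(y'))\circ_1\ps(y).
  \]
  By the gluing rule, the first is $\ps(y)$ with the new edge $\{0,n\}$.
  The second is the union of $\ps(y)$ and of $\ps(y')$ shifted by
  $\deg y$. The edges $\{\ell_x(a),a\}$ obey the same recursion. The
  last claim holds because $\ell_x(1)=0$.
\end{proof}

\end{document}
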